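\documentclass[11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsa}{\varepsilon^\alpha}
\newcommand{\Oe}{\Omega^\eps}
\newcommand{\Se}{S^\eps}
\newcommand{\ue}{u^\eps}
\newcommand{\ome}{\omega^\eps}
\newcommand{\omt}{\widetilde\omega^\eps}
\newcommand{\we}{w^\eps}
\newcommand{\re}{r^\eps}
\newcommand{\be}{b^\eps}
\newcommand{\ete}{\eta_\eps}
\newcommand{\Kr}[1]{K_{\R^2}[#1]}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\meas}{meas}

\title{A short proof of permeability for the 2D Euler equations\\ in a perforated domain}
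\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a planar ideal fluid outside an array of obstacles of size $\eps$, with gaps of order $\epsa$. Bonnaillie-No\"el, Lacave and Masmoudi proved that the obstacles are invisible as $\eps\to0$ if $\alpha<2-\mu$, where $\mu\in[0,1]$ interpolates between a single row and a full square. We give a short proof of their theorem, based on two integrations by parts. It uses no conformal mapping, no cell problem and no compactness in the passage to the limit. It also yields a rate of convergence on every bounded time interval.
\end{abstract}

\section{Presentation}

For the Laplace and Stokes equations, the size below which an array of holes can be neglected has been known since the works of Cioranescu and Murat \cite{CM} and Allaire \cite{Allaire}. Ideal fluids were considered later, first in a weakly nonlinear regime \cite{MP,LionsMasmoudi} and around one shrinking obstacle \cite{ILL03}. For the full 2D Euler equations, an explicit condition on the size and spacing of the holes was found by Bonnaillie-No\"el, Lacave and Masmoudi \cite{BLM}.

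The purpose of this note is to prove their theorem by elementary means. The main observation is that the flow around an obstacle never has to be computed: it is enough to know that the stream function in the full plane is Lipschitz.

\subsection{The perforated domain}

We keep the geometry of \cite{BLM}. Let $\K\subset[-1,1]^2$ be the compact set enclosed by a Jordan curve of class $C^{1,\beta}$, $\beta>0$. We fix $\alpha>0$ and $\mu\in[0,1]$, and we always assume that $\eps>0$ satisfies $\max(\eps,\epsa)\le 1/2$. With $[\,\cdot\,]$ the integer part, the array has
\[
n_1=\left[\frac{1+2\epsa}{2(\eps+\epsa)}\right]\ \text{ columns}\qquad\text{and}\qquad n_2=[n_1^\mu]\ \text{ rows}.
\]
We list the points
\[
(\eps,\eps)+2(\eps+\epsa)(i-1,j-1),\qquad 1\le i\le n_1,\quad 1\le j\le n_2,
\]
as $z_1,\dots,z_N$. Since $n_1\le(\eps+\epsa)^{-1}$, we have
\begin{equation}\label{geometry}
N\le(\eps+\epsa)^{-1-\mu},\qquad \|z_k-z_l\|_\infty\ge2(\eps+\epsa)\quad\text{for }k\ne l.
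\end{equation}
The inclusions, the solid part and the fluid domain are
\begin{equation}\label{domain}
\K_k^\eps:=z_k+\eps\K,\qquad \Se:=\bigcup_{k=1}^N\K_k^\eps,\qquad \Oe:=\R^2\setminus\Se .
\end{equation}

\subsection{The Euler equations}

We write $a^\perp=(-a_2,a_1)$ and $\curl v=\partial_1v_2-\partial_2v_1$. Let $\omega_0\in C_c^\infty(\R^2)$ and
\[
M_0:=\max\bigl(\|\omega_0\|_{L^1},\|\omega_0\|_{L^\infty}\bigr).
\]
Norms and integrals are taken over $\R^2$ when no domain is indicated.

Let $(\ue,\ome)$ be the global solution of
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_t\ome+\ue\cdot\nabla\ome=0,\quad \dv\ue=0,\quad\curl\ue=\ome&&\text{in }\Oe,\\
&\ue\cdot\bn=0&&\text{on }\partial\Oe,\\
&\ue(t,x)\to0&&\text{as }|x|\to\infty,
\end{aligned}\right.
\end{equation}
with initial vorticity $\omega_0|_{\Oe}$ and zero initial circulation around each inclusion. From the theory at fixed $\eps$ (see \cite{Kikuchi}, and the summary in \cite[Section 2.1]{LM}) we use only the following standard properties, valid for $t\ge0$:
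\begin{itemize}
\item $\ue(t)$ is continuous on $\overline{\Oe}$, and $\ome(t)$ has bounded support;
\item $\|\ome(t)\|_{L^p(\Oe)}\le\|\omega_0\|_{L^p(\Oe)}$ for $1\le p\le\infty$;
\item the circulation of $\ue(t)$ around each inclusion is zero (Kelvin's theorem).
\end{itemize}
Both $\ue$ and $\ome$ are extended by zero to $\Se$. Because $\ue$ is tangent, no boundary term appears when the transport equation is tested against a function of $C_c^\infty(\R^2)$. Hence
\begin{equation}\label{transport}
\ome(t)=\omega_0 1_{\Oe}-\int_0^t\dv(\ome\ue)\dd s\qquad\text{in }\mathcal D'(\R^2).
\end{equation}

We denote by $(u,\omega)$ the unique global solution of the Euler equations in $\R^2$ with initial vorticity $\omega_0$ (see \cite{McGrath} or \cite{MB}). It is smooth, $\omega(t)$ has compact support and the same $L^p$ norms as $\omega_0$, and $u=\Kr{\omega}$ is given by the Biot--Savart law \eqref{BS}. Moreover,
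\[
A_T:=\|\nabla u\|_{L^\infty([0,T]\times\R^2)}<\infty\qquad\text{for every }T>0 .
\]

\subsection{Question and former results}

The question is whether $(\ue,\ome)$ tends to $(u,\omega)$. Obstacles with zero circulation were shown to disappear in the limit in \cite{ILL03} for one obstacle in the plane, in \cite{Lopes} for one small hole in a bounded domain, and in \cite{LLL} for many sufficiently small disks.

The proof of \cite{BLM} for the domain \eqref{domain} has three stages. An approximate velocity is built by gluing the exact Biot--Savart laws outside the individual inclusions, written with a Riemann mapping. Its distance to $\Kr{\ome}$ is then split into four integral terms, which are estimated one by one, and the bound is transferred to $\ue$ by the Leray projection. Finally the limit is obtained by compactness and identified by Yudovich's uniqueness theorem.

Lacave and Masmoudi \cite{LM} refined this construction. They allow bounded vorticities and general gaps, and they determine the critical gap, which depends on the shape for a single row. Lacave and Wang \cite{LW} extended the construction to inclusions with corners, through a study of the Riemann mapping near a corner. They also obtain rates in uniform norms, until the vorticity reaches the row. The regime of positive volume fraction is studied by the method of reflections in \cite{HLW}, and by homogenization of stiff inclusions in \cite{DG}.

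\subsection{Result}

The following statement is \cite[Theorem 1.2]{BLM}, completed by the estimate \eqref{rate}. We set
\[
\ete:=\Bigl(\frac{\eps^{2-\alpha}}{(\eps+\epsa)^{\mu}}\Bigr)^{1/2}\le\eps^{(2-\mu-\alpha)/2}.
\]

\begin{theorem}\label{main}
Let $\mu\in[0,1]$, $0<\alpha<2-\mu$ and $\omega_0\in C_c^\infty(\R^2)$. Let $(\ue,\ome)$ solve \eqref{euler} with initial vorticity $\omega_0|_{\Oe}$ and zero initial circulations, and let $(u,\omega)$ be the unique global Euler solution in $\R^2$ with initial vorticity $\omega_0$. Then, as $\eps\to0$,
\begin{itemize}
\item[(a)] $\ue\to u$ strongly in $L^2_{\rm loc}([0,\infty)\times\R^2)$;
\item[(b)] $\ome\rightharpoonup\omega$ weak-$*$ in $L^\infty(\R^+\times\R^2)$.
\end{itemize}
More precisely, for all $T,R>0$ there is a constant $C=C(T,R,\omega_0)$ such that
\begin{equation}\label{rate}
\|\ue(t)-u(t)\|_{L^2(B(0,R))}+\|\ome(t)-\omega(t)\|_{H^{-1}(\R^2)}\le C\ete,\qquad 0\le t\le T .
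\end{equation}
\end{theorem}

The constant is independent of the shape $\K$, and the vorticity may cross the array.

Several ingredients of the proof come from earlier work. The comparison of $\ue$ with $\Kr{\ome}$ through an $L^2$ orthogonality is due to \cite{BLM}; we write it as the Dirichlet principle. Variational arguments already replace conformal mappings in \cite{Lopes}. Cutting off a stream function normalized to vanish at the center of the obstacle is a device of Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL09}, who apply it to a smooth Euler flow in a vanishing viscosity problem with one obstacle. Our last step is the classical energy estimate behind uniqueness for the Euler equations \cite{Yudovich,MB}.

The simplification comes from two remarks. First, the truncation of \cite{ILL09}, applied to the stream function of $\Kr{\ome}$ in layers of width $\min(\eps,\epsa)$, already reaches the exponent $2-\mu$. It replaces the Riemann mapping and the four integral estimates. Second, the energy estimate can be made in the full plane, where there is no boundary term, provided that the initial vorticity covered by the inclusions is kept there at rest. This replaces the compactness argument.

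\subsection{Plan of the paper}

Following the second remark, we set $\omt:=\ome+\omega_01_{\Se}$ and write
\begin{equation}\label{decomp}
\begin{aligned}
\ue-u&=\bigl(\ue-\Kr{\ome}\bigr)-\Kr{\omega_01_{\Se}}+\Kr{\omt-\omega}\\
&=:\re-\be+\we .
\end{aligned}
\end{equation}
In Section~\ref{sec:correction} we correct a Lipschitz function to make it constant on each inclusion. In Section~\ref{sec:fixed} we show that the size of this correction bounds $\re$. The terms $\be$ and $\we$ are treated in Section~\ref{sec:proof}.

\section{Construction of the correction}\label{sec:correction}

\subsection{The Biot--Savart law in the full plane}

Let $f$ be bounded with bounded support, and set
\begin{equation}\label{BS}
\psi[f](x):=\frac1{2\pi}\int\ln|x-y|\,f(y)\dd y,\qquad
\Kr{f}(x):=\frac1{2\pi}\int\frac{(x-y)^\perp}{|x-y|^2}f(y)\dd y .
\end{equation}
Then $\psi[f]\in C^1(\R^2)$ and $\Delta\psi[f]=f$. The field $\Kr f=\nabla^\perp\psi[f]$ is divergence free, has curl $f$ and vanishes at infinity. Splitting the integral at $|x-y|=s$ gives $|\Kr f|\le s\|f\|_{L^\infty}+\|f\|_{L^1}/(2\pi s)$, and the best choice of $s$ yields
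\begin{equation}\label{BSbound}
\|\nabla\psi[f]\|_{L^\infty}=\|\Kr f\|_{L^\infty}\le\|f\|_{L^1}^{1/2}\|f\|_{L^\infty}^{1/2}.
\end{equation}

\subsection{Definition and estimate of the correction}

Let $\delta:=\min(\eps,\epsa)$. Since $\delta\le\eps$ and $\delta(\eps+\epsa)\ge\eps^{1+\alpha}$, the bound on $N$ in \eqref{geometry} gives
\begin{equation}\label{count}
N\eps^2\le\frac{N\eps^3}{\delta}\le\ete^2 .
\end{equation}
This is where the exponent $2-\mu$ comes from.

\begin{lemma}\label{lem:correction}
Let $\psi:\R^2\to\R$ be $L$-Lipschitz. There is a compactly supported Lipschitz function $g$ such that $\psi-g$ is constant on each inclusion and
\[
\|\nabla g\|_{L^2}\le14\,L\,\ete .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be equal to $1$ on $[0,\eps]$, to $0$ on $[\eps+\delta,\infty)$, and affine in between. We define
\[
g(x):=\sum_{k=1}^N\varphi\bigl(\|x-z_k\|_\infty\bigr)\bigl(\psi(x)-\psi(z_k)\bigr).
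\]
The $k$-th term vanishes outside the open square $Q_k:=\{\|x-z_k\|_\infty<\eps+\delta\}$. These squares are disjoint, by \eqref{geometry} and $\delta\le\epsa$.

The inner square $\{\|x-z_k\|_\infty\le\eps\}$ contains $\K_k^\eps$ and has area $4\eps^2$. On it, $\psi-g=\psi(z_k)$ and $|\nabla g|\le L$ almost everywhere. The rest of $Q_k$ has area $8\eps\delta+4\delta^2\le12\eps\delta$. There $|x-z_k|\le3\eps$, so that $|\nabla g|\le L+3L\eps/\delta\le4L\eps/\delta$ almost everywhere. Therefore
\[
\|\nabla g\|_{L^2}^2\le NL^2\Bigl(4\eps^2+12\eps\delta\,\frac{16\eps^2}{\delta^2}\Bigr)\le196\,L^2\,\frac{N\eps^3}{\delta},
\]
and we conclude by \eqref{count}.
\end{proof}

\section{Estimate at fixed time}\label{sec:fixed}

Here $t\geq0$ is fixed and omitted from the notation.

\begin{proposition}\label{prop:fixed}
The field $\re=\ue-\Kr{\ome}$ satisfies $\|\re\|_{L^2}\le14M_0\,\ete$.
\end{proposition}

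\begin{proof}
By \eqref{BSbound}, the function $\psi:=\psi[\ome]$ is $M_0$-Lipschitz. Let $g$ be its correction from Lemma~\ref{lem:correction}. By tangency, the bounded field $\ue$ is divergence free in the whole plane. Hence $\ue=\nabla^\perp\Psi$ with $\Psi$ Lipschitz on $\R^2$, and $\Psi$ is constant on each inclusion because $\ue$ vanishes there. We set
\[
h:=\psi-\Psi,\qquad\text{so that}\qquad\re=-\nabla^\perp h .
\]
This function is harmonic in $\Oe$, with a gradient continuous up to $\partial\Oe$. It has three further properties.
\begin{itemize}
\item[(i)] On each $\K_k^\eps$, the function $h-g=(\psi-g)-\Psi$ is equal to a constant $c_k$.
\item[(ii)] The flux of $\nabla h$ through each $\partial\K_k^\eps$, computed from the fluid side, is zero. Indeed, up to sign, the flux of $\nabla\psi$ is $\int_{\K_k^\eps}\ome=0$ and the flux of $\nabla\Psi$ is the circulation of $\ue$.
\item[(iii)] At infinity, $h=O(1)$ and $\nabla h=O(|x|^{-2})$. Indeed, $h$ is harmonic outside a disk and $\nabla h\to0$, so $h=a\ln|x|+c+O(|x|^{-1})$ and $\nabla h=ax/|x|^2+O(|x|^{-2})$ for some constants $a,c$. The flux through a large circle is $2\pi a$, and it vanishes by (ii).
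\end{itemize}
In particular $\nabla h\in L^2(\R^2)$. We apply Green's formula in $\Oe\cap B(0,R)$ and let $R\to\infty$. The outer circle contributes $O(1/R)$ by (iii), so (i) and (ii) give
\[
\int_{\Oe}\nabla h\cdot\nabla(h-g)=\sum_{k=1}^Nc_k\oint_{\partial\K_k^\eps}\partial_{\bn}h\dd s=0 .
\]
By (i), the integrand also vanishes almost everywhere on $\Se$. Thus $\|\nabla h\|_{L^2}^2=\int\nabla h\cdot\nabla g$, and
\[
\|\re\|_{L^2}=\|\nabla h\|_{L^2}\le\|\nabla g\|_{L^2}\le14M_0\,\ete .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The equation for $\we$}

By \eqref{count}, $\meas(\Se)\le4N\eps^2\le4\ete^2$. With \eqref{BSbound}, this gives
\begin{equation}\label{solid}
\|\omega_01_{\Se}\|_{L^2}\le2M_0\,\ete\qquad\text{and}\qquad\|\be\|_{L^\infty}\le2M_0\,\ete .
\end{equation}
The two terms of $\omt=\ome+\omega_01_{\Se}$ live on disjoint sets, so $\|\omt(t)\|_{L^p}\le\|\omega_0\|_{L^p}\le M_0$ for every $p$. Hence Proposition~\ref{prop:fixed} and \eqref{solid} imply, at all times,
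\begin{equation}\label{force}
\|\omt(\re-\be)\|_{L^2}\le\|\omt\|_{L^\infty}\|\re\|_{L^2}+\|\omt\|_{L^2}\|\be\|_{L^\infty}\le16M_0^2\,\ete .
\end{equation}

Since $\ue=0$ in the inclusions, $\omt\ue=\ome\ue$. Subtracting the equation for $\omega$ from \eqref{transport}, we get
\[
\curl\we(t)=\omt(t)-\omega(t)=-\int_0^t\dv F\dd s,
\]
where, by \eqref{decomp},
\begin{equation}\label{F}
F:=\omt\ue-\omega u=\omt\we+\omt(\re-\be)+(\curl\we)\,u .
\end{equation}
The fields $\we$ and $u$ are uniformly bounded by \eqref{BSbound}, so $F\in L^\infty(\R^+;L^2(\R^2))$.

Let $\mathbb P$ be the orthogonal projection of $L^2(\R^2)^2$ onto the divergence free fields. It preserves the curl. We claim that
\begin{equation}\label{eqw}
\we(t)=-\int_0^t\mathbb PF^\perp\dd s .
\end{equation}
Both sides are divergence free, and they have the same curl because $\curl F^\perp=\dv F$. Their difference is therefore harmonic. The left side is bounded and vanishes at infinity, while the right side is in $L^2$. The mean value property on large disks then shows that the difference is zero.

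\subsection{Energy estimate}

\begin{proposition}\label{prop:energy}
For $0\le t\le T$, we have $\|\we(t)\|_{L^2}\le16M_0^2\,Te^{A_TT}\ete$.
\end{proposition}

\begin{proof}
We write $w=\we$. By \eqref{eqw}, $w$ is Lipschitz in time with values in $L^2$, and $w(0)=0$. Moreover $w(t)\in H^1(\R^2)$, since $\dv w=0$ and $\curl w\in L^2$. Using \eqref{F} and $w\cdot w^\perp=0$, we find for almost every $t$
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2=-\int F^\perp\cdot w=\int F\cdot w^\perp
=\int\omt(\re-\be)\cdot w^\perp+\int u\cdot(\curl w)\,w^\perp .
\]
In the last integral we insert the identity $(\curl w)\,w^\perp=\dv(w\otimes w)-\frac12\nabla|w|^2$ and integrate by parts, which is allowed because $w\otimes w\in W^{1,1}$ and $u(t)\in W^{1,\infty}$. As $\dv u=0$, the result is $-\int(w\otimes w):\nabla u$. With \eqref{force}, we obtain
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2\le16M_0^2\,\ete\|w\|_{L^2}+A_T\|w\|_{L^2}^2 ,
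\]
and Gronwall's lemma gives the stated bound.
\end{proof}

\subsection{Convergence of the velocity and of the vorticity}

By the definitions in \eqref{decomp},
\[
\ue-u=\re-\be+\we\qquad\text{and}\qquad\ome-\omega=\curl\we-\omega_01_{\Se}.
\]
So \eqref{rate} follows from Propositions~\ref{prop:fixed} and~\ref{prop:energy} and from \eqref{solid}. Since $\alpha<2-\mu$, we have $\ete\to0$. This proves (a), and it shows that $\ome\to\omega$ in the sense of distributions on $(0,\infty)\times\R^2$. Finally $|\ome|\le M_0$, and test functions are dense in $L^1(\R^+\times\R^2)$, which gives (b). Theorem~\ref{main} is proved.\qed

\end{document}
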